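\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\hOm}{\widehat\Omega}
\newcommand{\bw}{\mathbf w}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\tp}{\mathsf T}

\begin{document}
\allowdisplaybreaks

\title{Jack Functions over Finite Fields and\\ Selberg--Jack Character Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
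\maketitle

\begin{abstract}
We construct finite field analogues of the Jack polynomials in $n$ variables, in which the parts of the partition and the Jack parameter are replaced by multiplicative characters. We prove that the resulting analogue of Kadell's Selberg--Jack integral is a product of Gauss sums, for every $n$. This answers a question raised in 1995 by Evans, who had settled the case $n=2$. The evaluation contains the Anderson--Evans formula for the Selberg sum, and it extends to all generic representations of $GL_n(\mathbb F_q)$. We also obtain an orthogonality relation, an analogue of the Okounkov--Olshanski recursion, and an analogue of the Hua--Kadell integral of two Jack polynomials.
\end{abstract}

\noindent{\em Mathematics Subject Classification:} 11T24; 33C52; 20C33.

\section{Introduction}

This paper is concerned with the counterpart of {\em Jack polynomials} over a finite field, and above all with the {\em Selberg character sums} that have such a function in the summand.

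Selberg's integral is an $n$-dimensional extension of Euler's beta integral; see \cite{FW} for a survey. Kadell~\cite{Ka2}, proving a conjecture of Macdonald, showed that it remains a product of gamma functions when a Jack polynomial is inserted into the integrand. If two of the three parameters are equal, one may even insert two Jack polynomials~\cite{Ka1}. The latter result is known as the Hua--Kadell integral.

Over a finite field, powers are replaced by multiplicative characters and the gamma function by the Gauss sum. Evans~\cite{E1} conjectured an analogue of Selberg's integral in which one sums over the monic polynomials of degree $n$. It was proved by Anderson~\cite{An} and Evans~\cite{E2}. Evans~\cite{E3} then formulated and proved an analogue of Kadell's integral for $n=2$, and asked whether there is one for general $n$. His paper is the closest predecessor of ours. Selberg sums have since been connected with the distribution of Gauss sums~\cite{Pa} and with Coulomb branches~\cite{LS}, and Selberg's integral has been carried over to local fields~\cite{FZ}. We know of no answer to Evans' question for any $n\ge3$.

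There are two difficulties. First, one has to say what a Jack polynomial is when its parts are characters, since neither triangularity nor differential operators are available. Second, the polynomials with a multiple root are negligible in the integral but not in the sum, so the summand needs the right values there. Already for $n=2$ these values are not zero (Remark~\ref{rem2}).

We resolve both difficulties by working with a matrix together with a vector, in place of a characteristic polynomial. Our Jack functions are matrix coefficients of a representation of $GL_n(\mathbb F_q)$ which transform by a character under conjugation. The definition is modelled on Etingof and Kirillov's realization of Jack and Macdonald polynomials as traces of intertwiners~\cite{EK}, and on the mirabolic setting of Finkelberg and Ginzburg~\cite{FG}. A Fourier transform in the vector attaches to each Jack function $P_\La$ a {\em weighted} Jack function $W_\La$. On squarefree polynomials it is $P_\La$ times Evans' discriminant factor, and it supplies the missing values elsewhere.

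Our main result is Theorem~\ref{main}. In the notation of Section~\ref{secsel}, and for an arbitrary $n$-tuple $\La$ of characters, it gives
\begin{gather}\label{intro}
\sum_{F}A\big((-1)^nF(0)\big)B\big(F(1)\big)W_\La(F)
=\prod_{i=1}^n
\frac{\tau(A\La_iC^{n-i})\,\tau(BC^{n-i})\,\tau(C^i)\,
\overline{\tau(AB\La_iC^{2n-i-1})}}{q\,\tau(C)},
\end{gather}
provided the characters $C^i$ and $BC^{n-i}$ $(1\le i\le n)$ are nontrivial. This matches Kadell's formula factor by factor. Nothing is assumed about $A$ or $\La$. We do not treat the excluded values of $B$ and $C$. The proof does not use the evaluation of the Selberg sum, which comes out as the case of trivial $\La$.

The sections are arranged as follows. Section~\ref{secsel} recalls the classical integrals and fixes the notation for character sums. Section~\ref{secrep} lists what we need about $GL_n(\mathbb F_q)$. In Section~\ref{secjack} we define the Jack functions and settle their existence and uniqueness. Section~\ref{secsum} contains the Selberg--Jack summations. In Section~\ref{secmore} we prove orthogonality, a recursion in $n$, and the summation with two Jack functions. A sum of Bessel functions needed for the last of these is evaluated in the Appendix.

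\section{Preliminaries on Selberg integrals and character sums}\label{secsel}

For $F(x)=\prod_{i=1}^n(x-t_i)$ we write
\begin{gather*}
\Tr F=\sum_i t_i,\qquad \Nm F=\prod_i t_i=(-1)^nF(0),\qquad
D_F=\prod_{i<j}(t_i-t_j)^2 .
\end{gather*}
Throughout, $m=\binom n2$.

\subsection{Integrals of Jack polynomials}

The three formulae of this subsection serve only for comparison. Let $\tilde P_\lambda(F)$ be the Jack polynomial $P^{(1/c)}_\lambda(t_1,\dots,t_n)$ divided by its value at $(1,\dots,1)$. Let $dF$ be Lebesgue measure on the coefficients of $F$. For $a,b,c>0$, Kadell's integrals \cite{Ka2,Ka1} over the polynomials with all roots in $[0,1]$ are
\begin{gather}
\int(\Nm F)^{a-1}F(1)^{b-1}D_F^{c-\frac12}\tilde P_\lambda\,dF
=\prod_{i=1}^n\frac{\Gamma(a+\lambda_i+(n-i)c)\,\Gamma(b+(n-i)c)\,\Gamma(ic)}
{\Gamma(a+b+\lambda_i+(2n-i-1)c)\,\Gamma(c)},\label{kadell}\\
\int(\Nm F)^{a-1}F(1)^{c-1}D_F^{c-\frac12}\tilde P_\lambda\tilde P_\mu\,dF
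=\prod_{i=1}^n\frac{\Gamma(ic)^2}{\Gamma(c)}
\prod_{i,j=1}^n\frac{\Gamma(a+\lambda_i+\mu_j+(2n-i-j)c)}
{\Gamma(a+\lambda_i+\mu_j+(2n-i-j+1)c)}.\label{hk}
\end{gather}
For $\lambda_n=0$, the recursion of Okounkov and Olshanski~\cite{OO} reads
\begin{gather}\label{oo}
D_F^{c-\frac12}\tilde P_\lambda(F)=\frac{\Gamma(nc)}{\Gamma(c)^n}
\int\Big|\prod_{K(y)=0}F(y)\Big|^{c-1}\tilde P_\lambda(K)\,dK,
\end{gather}
where $K$ is monic of degree $n-1$ and its roots interlace those of $F$.

\subsection{Character sums}

Let $k=\mathbb F_q$ with $q$ odd, and fix a nontrivial additive character $\psi$ of $k$. Otherwise, ``character'' means a character of $k^\times$, extended by $0$ at $0$. This convention includes the trivial character $1$. The quadratic character is $\phi$. The Gauss sum is $\tau(A)=\sum_{a\in k}A(a)\psi(a)$, and $\overline{\tau(A)}/q=1/\tau(A)$ for $A\ne1$. Let $\cM_n$ be the set of monic $F\in k[x]$ of degree $n$ with $F(0)\ne0$.

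In Evans' dictionary the exponents $a$, $b$, $c$ become characters $A$, $B$, $C$, and $D_F^{c-1/2}$ becomes $C\phi(D_F)$. {\em We fix $C$ for the whole paper and assume that its order exceeds $n$.} We put
\begin{gather*}
Z_n=\prod_{i=1}^n\frac{\tau(C^i)}{\tau(C)},\qquad\text{so that}\quad |Z_n|=1 .
\end{gather*}

\section{The finite general linear group}\label{secrep}

Let $G=G_n=GL_n(k)$. For a character $A$ and a square matrix $z$ we abbreviate $A(\det z)$ to $A(z)$. The letter $v$ denotes a column vector and $\xi$ a row vector. Put $e=(1,0,\dots,0)^\tp$ and $\eta=(0,\dots,0,1)$, and let
\begin{gather*}
H=\{p\in G:\eta p=\eta\},\qquad H'=\{p\in G:pe=e\}.
\end{gather*}
We have $H=G_{n-1}N$, where $N$ consists of the matrices $\left(\begin{smallmatrix}1_{n-1}&b\\0&1\end{smallmatrix}\right)$. The upper unitriangular group $U$ has order $q^m$ and carries the character $\psi(u)=\psi(\sum_iu_{i,i+1})$.

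Let $J$ be the antidiagonal matrix with $J_{n+1-i,i}=(-1)^{i-1}$. Then $\det J=1$ and $\eta J=e^\tp$. The automorphism
\begin{gather}\label{iota}
g\mapsto J(g^\tp)^{-1}J^{-1}
\end{gather}
preserves $U$ and its character, exchanges $H$ and $H'$, and takes each irreducible representation $\pi$ to its contragredient $\pi^\vee$.

\subsection{Generic representations}

All representations are unitary. For irreducible $\pi$, let $\cC(\pi)$ be the space of functions $g\mapsto\tr(T\pi(g))$; such a function determines the operator $T$. This space is stable under left and right translations. It is also stable under $g\mapsto g^\tp$, because $g^\tp$ is conjugate to $g$.

The {\em support} of $\pi$ is the multiset of cuspidal representations whose parabolic induction contains $\pi$. A {\em Whittaker vector} is a vector $\bw$ with $\pi(u)\bw=\psi(u)\bw$ for all $u\in U$. The orthogonal projection onto these vectors is
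\begin{gather*}
E_\pi=q^{-m}\sum_{u\in U}\overline{\psi(u)}\,\pi(u).
\end{gather*}
We call $\pi$ {\em generic} if it is irreducible and $E_\pi\neq0$. For the next facts see \cite{Ge} and \cite[Sec.~2]{Zg}.

\begin{Proposition}[Gelfand]\label{gelfand}
Each support belongs to exactly one generic representation $\pi$, and its Whittaker vectors form a line. If $\bw_\pi$ is a unit vector on this line, the Bessel function $\mathcal B_\pi(g)=\langle\pi(g)\bw_\pi,\bw_\pi\rangle$ vanishes at all elements of $H$ and of $H'$ that are not in $U$.
\end{Proposition}

We write $\pi(\chi_1,\dots,\chi_n)$ for the generic representation whose support consists of the characters $\chi_1,\dots,\chi_n$. The following is the main result of \cite{Ko}.

\begin{Proposition}[(Kondo) A matrix Gauss sum]\label{kondo}
Let $\pi$ be irreducible, and let its support consist of the cuspidal representations of $G_{d_1},\dots,G_{d_r}$ attached to characters $\theta_i$ of $\mathbb F_{q^{d_i}}^\times$. Then
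\begin{gather*}
\sum_{g\in G}\psi(\tr g)\pi(g)=q^m\tau(\pi)\cdot\mathrm{id},\qquad
\tau(\pi)=\prod_{i=1}^r(-1)^{d_i-1}\sum_{a\in\mathbb F_{q^{d_i}}^\times}\theta_i(a)\psi(\Tr a).
\end{gather*}
In particular, $\tau(\pi(\chi_1,\dots,\chi_n))=\tau(\chi_1)\cdots\tau(\chi_n)$.
\end{Proposition}

\begin{Proposition}[Restriction to $H$]\label{mult}
Let $\pi$ and $\sigma$ be irreducible with disjoint supports. Then $\Hom_H(\sigma,\pi)$ and $\Hom_{H'}(\sigma,\pi)$ have dimension $1$ if both representations are generic, and dimension $0$ otherwise.
\end{Proposition}

This is a standard consequence of the theory of derivatives \cite[Sec.~13]{Ze}, by which
\begin{gather*}
\dim\Hom_H(\sigma,\pi)=\sum_{i=1}^n\dim\Hom_{G_{n-i}}\big(\sigma^{(i)},\pi^{(i)}\big).
\end{gather*}
The terms with $i<n$ vanish, since the constituents of $\pi^{(i)}$ have support contained in that of $\pi$, and likewise for $\sigma$. The last derivative $\pi^{(n)}$ is the space of Whittaker vectors. For $H'$ one applies \eqref{iota}.

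\subsection{Cyclic vectors}

For any $n\times n$ matrix $z$ let $F_z(x)=\det(x-z)$, and define
\begin{gather*}
\Delta(z,v)=\det(v,zv,\dots,z^{n-1}v),\qquad
\delta(z,\xi)=(-1)^m\Delta(z^\tp,\xi^\tp),\qquad \delta(z)=\delta(z,\eta).
\end{gather*}
Thus $\delta(z,\xi)$ is the determinant with rows $\xi z^{n-1},\dots,\xi z,\xi$. For $g,h\in G$, row and column operations give
\begin{gather}
\Delta(hzh^{-1},hv)=\det h\cdot\Delta(z,v),\qquad
\delta(hzh^{-1},\xi h^{-1})=\delta(z,\xi)/\det h,\label{cov}\\
\delta(1-z)=(-1)^m\delta(z),\qquad
\delta(g^{-1})=(-1)^m(\det g)^{1-n}\delta(g).\label{mob}
\end{gather}
Let $n\ge2$. Reducing the rows $\eta z^i$ modulo $\eta$, we find
\begin{gather}\label{corner}
\delta\begin{pmatrix}z'&*\\ \xi'&*\end{pmatrix}=\delta(z',\xi'),
\end{gather}
where $z'$ has size $n-1$. Together with \eqref{cov} this yields
\begin{gather}\label{lr}
\delta(zr)=\delta(z),\qquad\delta(rz)=a^{n-1}\delta(z),\qquad\text{for}\quad
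r=\begin{pmatrix}1_{n-1}&b\\0&a\end{pmatrix}\in G .
\end{gather}

For $F\in\cM_n$ we identify $k^n$ with $k[x]/(F)$ by means of the basis $1,x,\dots,x^{n-1}$, and let $g_F$ be multiplication by $x$. Then $\Delta(g_F,v)$ is the norm $\Nm v$, and $\Delta(g_F,e)=\delta(g_F)=1$. The group $G$ acts simply transitively on the pairs $(g,v)$ with $F_g=F$ and $\Delta(g,v)\ne0$. The same holds for the pairs $(g,\xi)$ with $F_g=F$ and $\delta(g,\xi)\neq0$.

\section{Jack functions indexed by characters}\label{secjack}

\subsection{The definition}

\begin{Definition}
Let $\pi$ be generic. A {\em Jack kernel of type $\pi$} is a function $\Om$ on $G\times k^n$ such that $\Om(\,\cdot\,,v)\in\cC(\pi)$ for all $v$, and
\begin{gather}\label{eqv}
\Om(hgh^{-1},hv)=C(h)\,\Om(g,v)\qquad\text{for all}\quad h\in G.
\end{gather}
Its Fourier transform is
\begin{gather*}
\hOm(g,\xi)=\frac{C(-1)^m}{\tau(C)^n}\sum_{v\in k^n}\Om(g,v)\,\psi(\xi v).
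\end{gather*}
The associated {\em Jack function} and {\em weighted Jack function} on $\cM_n$ are
\begin{gather*}
P(F)=\Om(g_F,e),\qquad W(F)=\hOm(g_F,\eta).
\end{gather*}
We call $\Om$ {\em normalized} if $P((x-1)^n)=1$.
\end{Definition}

For an $n$-tuple $\La=(\La_1,\dots,\La_n)$ of characters put
\begin{gather*}
\pi_\La=\pi(\La_1C^{n-1},\La_2C^{n-2},\dots,\La_n).
\end{gather*}
The symbols $\Om_\La$, $P_\La$, $W_\La$ refer to any normalized kernel of type $\pi_\La$.

Condition \eqref{eqv} is equivalent to
\begin{gather}\label{eqxi}
\hOm(hgh^{-1},\xi h^{-1})=C(h)\,\hOm(g,\xi).
\end{gather}
Scalar matrices $h$ give $\Om(g,av)=C^n(a)\Om(g,v)$. As $C^n\ne1$, both $\Om$ and $\hOm$ vanish at the zero vector. If $\Om$ is normalized of type $\pi$, then $A(g)\Om(g,v)$ is normalized of type $\pi\otimes A$. This {\em twist} multiplies $P(F)$ and $W(F)$ by $A(\Nm F)$.

The Gauss sum in the next proof is the one which underlies the evaluation of Selberg sums; see \cite{An} and \cite[Th.~4.1]{LS}.

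\begin{Proposition}[The weight]\label{weight}
Let $\Om$ be a Jack kernel and $F\in\cM_n$. If $v\in k[x]/(F)$ does not vanish at a multiple root of $F$, then
\begin{gather}\label{norm}
\Om(g_F,v)=C(\Nm v)P(F).
\end{gather}
If $D_F\ne0$, then $W(F)=C\phi(D_F)P(F)$.
\end{Proposition}

\begin{proof}
Multiplication by a unit $y$ of $k[x]/(F)$ commutes with $g_F$. Hence $\Om(g_F,yv)=C(\Nm y)\Om(g_F,v)$, which proves \eqref{norm} for units. Any other admissible $v$ has component $0$ in some direct factor of $k[x]/(F)$ which is a field. The norm from that field to $k$ is onto, so there is a unit $y$ with $yv=v$ and $C(\Nm y)\ne1$. Both sides of \eqref{norm} then vanish.

Now let $F$ be a product of $r$ distinct irreducible polynomials. By Euler's formula $\eta v=\Tr(v/F'(x))$, and $\Nm F'(x)=(-1)^mD_F$. Therefore
\begin{gather*}
W(F)=\frac{C(D_F)P(F)}{\tau(C)^n}\sum_{v\in k[x]/(F)}C(\Nm v)\psi(\Tr v).
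\end{gather*}
The sum is $(-1)^{n-r}\tau(C)^n$ by the Hasse--Davenport theorem, and $(-1)^{n-r}=\phi(D_F)$ by Stickelberger's theorem.
\end{proof}

\subsection{Existence and uniqueness}

Write $\hOm(g,\xi)=\tr(\Phi(\xi)\pi(g))$. Then \eqref{eqxi} says that
\begin{gather}\label{Phi}
\Phi(\xi h^{-1})=C(h)\,\pi(h)\Phi(\xi)\pi(h)^{-1}.
\end{gather}
The nonzero row vectors form one orbit of $G$, and $\eta$ has stabilizer $H$. Hence $\Om\mapsto\Phi(\eta)$ identifies the Jack kernels of type $\pi$ with $\Hom_H(\pi,\pi\otimes C)$. We put
\begin{gather*}
\Theta(g)=\hOm(g,\eta),\qquad
\kappa=\tr(\Phi(\eta)E_\pi)=q^{-m}\sum_{u\in U}\overline{\psi(u)}\,\Theta(u).
\end{gather*}
Thus $\Theta(pgp^{-1})=C(p)\Theta(g)$ for $p\in H$. Since $\Phi(\eta)$ commutes with $\pi(U)$, we have $\Phi(\eta)\bw_\pi=\kappa\bw_\pi$.

\begin{Lemma}[Evaluation at $(x-1)^n$]\label{eval}
Let $\Om$ be a Jack kernel and put $P_1=P((x-1)^n)$. If $u\in U$ has all $s_i=u_{i,i+1}$ nonzero, then
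\begin{gather}\label{unip}
\Theta(u)=q^{n-1}\frac{\tau(C^n)}{\tau(C)^n}\,P_1\prod_{i=1}^{n-1}C^i(s_i).
\end{gather}
Moreover, $\kappa=C(-1)^mZ_nP_1$.
\end{Lemma}

\begin{proof}
We have $\Delta(u,v)=(-1)^mv_n^n\prod_is_i^i$. If $v_n\ne0$, it follows from \eqref{eqv} and \eqref{cov} that $\Om(u,v)=C(\Delta(u,v))P_1$. The sum of $\Om(u,v)$ over the hyperplane $v_n=0$ vanishes by homogeneity. This gives \eqref{unip}.

Consider $S=\sum_{u\in U}\Theta(u)\prod_i\overline C^i(u_{i,i+1})$. By \eqref{unip},
\begin{gather*}
S=(q-1)^{n-1}q^m\,\tau(C^n)\tau(C)^{-n}P_1 .
\end{gather*}
On the other hand, $\tau(C^i)\overline C^i(s)=\sum_{a_i\ne0}C^i(-a_i)\psi(-a_is)$ for all $s\in k$. Write $a_i=t_i/t_{i+1}$ with $t=\diag(t_1,\dots,t_n)$ and $t_n=1$. Then $t\in H$ and $\det t=\prod_ia_i^i$, so
\begin{gather*}
S\prod_{i=1}^{n-1}\tau(C^i)
=C(-1)^m\sum_t\sum_{u\in U}\overline{\psi(tut^{-1})}\,\Theta(tut^{-1})
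=C(-1)^m(q-1)^{n-1}q^m\kappa .
\end{gather*}
Comparison of the two expressions completes the proof.
\end{proof}

We call $\pi$ {\em nonresonant} if $\pi$ and $\pi\otimes C$ have disjoint supports. For $\pi_\La$ this means that $\La_i\overline{\La}_j\ne C^{i-j+1}$ whenever $i\ne j$.

\begin{Theorem}\label{exist}
Every generic $\pi$ has a normalized Jack kernel for which
\begin{gather}\label{explicit}
W(F)=C(-1)^mZ_n\,q^{-m}\sum_{g\in G,\ F_g=F}C(\delta(g))\,\mathcal B_\pi(g).
\end{gather}
If $\pi$ is nonresonant, it has no other normalized Jack kernel.
\end{Theorem}

\begin{proof}
The operator
\begin{gather}\label{Phi0}
\Phi(\eta)=C(-1)^mZ_n\sum_{p\in H/U}C(p)\,\pi(p)E_\pi\pi(p)^{-1}
\end{gather}
satisfies \eqref{Phi} for $\xi=\eta$ and $h\in H$. It therefore defines a Jack kernel. The vectors $\pi(p)\bw_\pi$ belonging to distinct cosets are orthonormal, by Proposition~\ref{gelfand}. Hence $\kappa=C(-1)^mZ_n$, and the kernel is normalized by Lemma~\ref{eval}. To obtain \eqref{explicit}, take the trace against $\pi(g_F)$ and put $g=p^{-1}g_Fp$, so that $\delta(g)=\det p$. Uniqueness follows from Proposition~\ref{mult}.
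\end{proof}

For $\pi=\pi_\La$, formula \eqref{bessel} turns \eqref{explicit} into an elementary exponential sum. In the resonant case the summations below hold for {\em every} normalized kernel. The most important instance corresponds to the empty partition.

\begin{Proposition}[Trivial parts]\label{ground}
The function $\Om(g,v)=C(\Delta(g,v))$ is a normalized Jack kernel of type $\pi_{(1,\dots,1)}$. It has $P(F)=1$ and $W(F)=C\phi(D_F)$ for all $F\in\cM_n$.
\end{Proposition}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. Condition \eqref{eqv} and $P=1$ are immediate. By transposition and conjugation, the type of $\Om$ will be established once we show that $C\circ\delta\in\cC(\pi_{(1,\dots,1)})$.

Let $\rho$ be irreducible with $T=\sum_g\overline C(\delta(g))\rho(g)\ne0$. For $r$ as in \eqref{lr} and $h\in G_{n-1}$, we get from \eqref{lr} and \eqref{cov}
\begin{gather*}
T\rho(r)=T,\qquad\rho(r)T=C^{n-1}(a)\,T,\qquad T\rho(h)=C(h)\rho(h)T .
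\end{gather*}
So there is an irreducible representation $\sigma$ of $G_{n-1}$ such that the $N$-invariants of $\rho$, as a representation of $G_{n-1}\times G_1$, contain both $(\sigma\otimes C)\boxtimes1$ and $\sigma\boxtimes C^{n-1}$. If $S$ is the support of $\sigma$, then that of $\rho$ is
\begin{gather*}
(S\otimes C)+\{1\}=S+\{C^{n-1}\}.
\end{gather*}
One solution of this equation is $S_0=\{1,C,\dots,C^{n-2}\}$. The difference $S-S_0$ of multiplicity functions is thus invariant under twisting by $C$. It is nonnegative outside the orbit of $1$. It is also nonnegative on that orbit, because $C^{n-1}\notin S_0$. Since $S$ and $S_0$ have the same total degree, they are equal. Hence $\rho$ has support $\{1,C,\dots,C^{n-1}\}$. These characters are distinct, so the principal series is irreducible and $\rho=\pi_{(1,\dots,1)}$.

By Proposition~\ref{weight}, it remains to show that $W(F)=0$ when $D_F=0$. In this case $k[x]/(F)$ has a nonzero nilpotent element. After multiplying by a power of $x$, we obtain a nilpotent $y$ with $\eta y\ne0$. As $\Om(g_F,v)=C(\Nm v)$ is invariant under $v\mapsto v+ay$ for $a\in k$, its Fourier transform vanishes at $\eta$.
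\end{proof}

\section{Selberg--Jack summations}\label{secsum}

\subsection{A summation of Laguerre type}

Let $X$ be the set of $g\in G$ with $g_{i+1,i}=-1$ for all $i$ and $g_{ij}=0$ for $i>j+1$. On $X$ we have $\delta(g)=(-1)^m$. The second identity below is closely related to the known link between Kondo's sum and the Bessel function, cf.\ \cite{CS}.

\begin{Lemma}\label{slice}
Let $f$ be a function on $G$ which is invariant under conjugation by $H$ and vanishes where $\delta$ does. Then
\begin{gather}\label{orb}
\sum_{F\in\cM_n}f(g_F)=\frac1{|H|}\sum_{g\in G}f(g)=q^{-m}\sum_{g\in X}f(g).
\end{gather}
For every irreducible $\pi$,
\begin{gather}\label{hess}
q^{-m}\sum_{g\in X}\psi(\tr g)\,\pi(g)=\tau(\pi)E_\pi .
\end{gather}
\end{Lemma}

\begin{proof}
The group $H$ acts simply transitively on the matrices $g$ with $F_g=F$ and $\delta(g)\ne0$. For \eqref{orb} it remains to see that exactly $q^m$ of these lie in $X$. There are $q^m$ choices for the first $n-1$ columns of an element of $X$. For each choice, the cofactor of the entry $(i,n)$ of $x-g$ has degree exactly $i-1$. So exactly one last column produces the characteristic polynomial $F$.

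By Proposition~\ref{kondo},
\begin{gather*}
q^m\tau(\pi)E_\pi=\sum_{g\in G}\psi(\tr g)\pi(g)E_\pi
=\sum_{g\in G}\pi(g)\,q^{-m}\sum_{u\in U}\psi(\tr gu)\psi(u).
\end{gather*}
Since $\tr gu=\tr g+\sum_{i<j}g_{ji}u_{ij}$, the average over $U$ is $\psi(\tr g)$ for $g\in X$ and is $0$ otherwise.
\end{proof}

\begin{Theorem}[A Laguerre--Jack summation]\label{laguerre}
For a normalized Jack kernel of type $\pi$ and any character $A$,
\begin{gather*}
\sum_{F\in\cM_n}A(\Nm F)\,\psi(\Tr F)\,W(F)=Z_n\,\tau(\pi\otimes A).
\end{gather*}
\end{Theorem}

\begin{proof}
After a twist we may assume that $A=1$. Apply \eqref{orb} to $\psi(\tr g)C(\delta(g))\Theta(g)$. By \eqref{hess} the sum is $C(-1)^m\tau(\pi)\kappa$, and Lemma~\ref{eval} gives the value of $\kappa$.
\end{proof}

\subsection{The analogue of Kadell's integral}

We pass from the Laguerre sum to the beta sum by Fourier inversion on the space of all $n\times n$ matrices.

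\begin{Lemma}\label{fourier}
Suppose that $BC^i\ne1$ for $0\le i<n$. Put $f(y)=B(y)C(\delta(y))$ and $\beta=\prod_{i=0}^{n-1}\tau(BC^i)$. Then, for every $n\times n$ matrix $y$,
\begin{gather*}
f(y)=q^{m-n^2}\beta\sum_{z\in G}f(z^{-1})\,\psi(-\tr yz).
\end{gather*}
\end{Lemma}

\begin{proof}
We first show that for every matrix $z$, singular or not, and every $\xi$,
\begin{gather}\label{eig}
\sum_{y\in G}\psi(\tr y)B(y)\,C(\delta(yz,\xi))=q^m\beta\,C(\delta(z,\xi)).
\end{gather}
This is clear if $n=1$ or $\xi=0$. Otherwise \eqref{cov} allows us to take $\xi=\eta$. By \eqref{lr}, replacing $y$ by $uy$ with $u\in N$ changes only the factor $\psi(\tr y)$. Averaging over $N$ therefore removes all terms except those in which the last row of $y$ is a multiple of $\eta$. These $y$ have the form $u\diag(y',a)$ with $u\in N$, $y'\in G_{n-1}$ and $a\in k^\times$. For them $\tr y=\tr y'+a$ and, in the notation of \eqref{corner},
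\begin{gather*}
\delta(yz)=\delta(y'z',a\xi')=a^{n-1}\delta(y'z',\xi').
\end{gather*}
The sum over $u$ and $a$ contributes $q^{n-1}\tau(BC^{n-1})$. The sum over $y'$ is the left-hand side of \eqref{eig} in dimension $n-1$. So \eqref{eig} follows by induction and \eqref{corner}.

Let $\hat f(z)=\sum_yf(y)\psi(\tr yz)$. For invertible $z$, the substitution $y\mapsto yz^{-1}$ and \eqref{eig} give $\hat f(z)=q^m\beta f(z^{-1})$. By hypothesis $|q^m\beta|^2=q^{2m+n}=q^{n^2}$, and $f$ is supported on $G$. Hence
\begin{gather*}
\sum_{z\in G}|\hat f(z)|^2=q^{n^2}\sum_y|f(y)|^2 .
\end{gather*}
By Parseval's identity the right-hand side is the sum of $|\hat f|^2$ over all matrices. Thus $\hat f$ vanishes on singular matrices, and the lemma is the Fourier inversion formula.
\end{proof}

\begin{Theorem}[An $n$-dimensional Selberg--Jack summation]\label{main}
Let $\pi$ be generic, and let $W$ belong to a normalized Jack kernel of type $\pi$. Let $A$ and $B$ be characters with $BC^i\ne1$ for $0\le i<n$. Then
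\begin{gather}\label{maineq}
\sum_{F\in\cM_n}A(\Nm F)\,B(F(1))\,W(F)
=\frac{\tau(\pi\otimes A)\,\overline{\tau(\pi\otimes ABC^{n-1})}}{q^n}
\prod_{i=1}^n\frac{\tau(BC^{n-i})\,\tau(C^i)}{\tau(C)} .
\end{gather}
\end{Theorem}

\begin{proof}
After a twist we may assume that $A=1$. Let $S$ be the left-hand side, and let $f$ and $\beta$ be as in Lemma~\ref{fourier}. By \eqref{orb} and \eqref{mob},
\begin{gather*}
S=\frac1{|H|}\sum_{g\in G}B(1-g)C(\delta(g))\Theta(g)
=\frac{C(-1)^m}{|H|}\sum_{g\in G}f(1-g)\Theta(g).
\end{gather*}
Insert Lemma~\ref{fourier}. For $z\in G$, Proposition~\ref{kondo} gives $\sum_g\psi(\tr zg)\Theta(g)=q^m\tau(\pi)\Theta(z^{-1})$. Hence
\begin{gather*}
S=\frac{C(-1)^m\beta\,\tau(\pi)}{q^n}\,S',\qquad
S'=\frac1{|H|}\sum_{z\in G}\psi(-\tr z)f(z^{-1})\Theta(z^{-1}).
\end{gather*}
The summand of $S'$ is invariant under conjugation by $H$. By \eqref{mob} it vanishes when $\delta(z)=0$, and $f(z^{-1})=BC^{n-1}(z^{-1})$ for $z\in X$. Put $\pi'=\pi\otimes BC^{n-1}$, so that $E_{\pi'}=E_\pi$. Using \eqref{orb}, and then the adjoint of \eqref{hess} for $\pi'$, we obtain
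\begin{gather*}
S'=\tr\Big(\Phi(\eta)\,q^{-m}\sum_{z\in X}\psi(-\tr z)\pi'(z)^{-1}\Big)
=\overline{\tau(\pi')}\,\kappa .
\end{gather*}
Finally, $\kappa=C(-1)^mZ_n$ by Lemma~\ref{eval}.
\end{proof}

Taking $\pi=\pi_\La$ gives the analogue of \eqref{kadell} that Evans asked for.

\begin{Corollary}\label{corevans}
Let $A,B,\La_1,\dots,\La_n$ be characters with $BC^i\neq1$ for $0\le i<n$. Then \eqref{intro} holds, with $F$ running over $\cM_n$. Here $W_\La(F)=C\phi(D_F)P_\La(F)$ for squarefree $F$, and $P_\La((x-1)^n)=1$.
\end{Corollary}

For the kernel of Proposition~\ref{ground}, the left-hand side of \eqref{intro} is the Selberg sum, and we recover the formula of Anderson and Evans \cite{An,E2} for these parameters. For cuspidal $\pi$, the two Gauss sums of \eqref{maineq} that depend on $\pi$ are taken over $\mathbb F_{q^n}$.

\section{Further identities for Jack functions}\label{secmore}

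\subsection{Orthogonality}

\begin{Proposition}
Let $\Om$ and $\Om'$ be normalized Jack kernels of nonresonant types $\pi$ and $\pi'$. Then
\begin{gather*}
\frac1{|G|}\sum_{g,v}\Om(g,v)\overline{\Om'(g,v)}
=\begin{cases}|G|/(q^m\dim\pi),&\pi\cong\pi',\\ 0,&\text{otherwise.}\end{cases}
\end{gather*}
For squarefree $F$, the terms with $F_g=F$ contribute $P(F)\overline{P'(F)}$ to the left-hand side.
\end{Proposition}

\begin{proof}
The last assertion follows from \eqref{norm}. By Parseval's identity we may replace both kernels by their Fourier transforms. Schur orthogonality then gives $0$ for $\pi\not\cong\pi'$, and $\sum_\xi\tr(\Phi(\xi)\Phi(\xi)^*)/\dim\pi$ for $\pi=\pi'$. By \eqref{Phi} and \eqref{Phi0}, each of the $|G|/|H|$ nonzero vectors $\xi$ has $\tr(\Phi(\xi)\Phi(\xi)^*)=|H|/q^m$.
\end{proof}

\subsection{A recursion formula}

The next result is the analogue of \eqref{oo}. The case of a general $\La_n$ reduces to it by a twist.

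\begin{Theorem}\label{branch}
Let $n\ge2$ and $\La=(\La_1,\dots,\La_{n-1},1)$, and suppose that $\pi_\La$ is nonresonant. Put $\La^-=(\La_1,\dots,\La_{n-1})$. Then, for every $F\in\cM_n$,
\begin{gather*}
W_\La(F)=C(-1)^m\frac{\tau(C^n)}{\tau(C)^n}\sum_{K\in\cM_{n-1}}\Om_{\La^-}(g_K,F\bmod K).
\end{gather*}
If no multiple root of $K$ is a root of $F$, the summand is $C\big(\prod_{K(y)=0}F(y)\big)P_{\La^-}(K)$, where roots are counted with multiplicity.
\end{Theorem}

\begin{proof}
The last assertion is \eqref{norm}. Write the first $n-1$ rows of $g\in G$ as $(h\ \,b)$, with $h$ square. Define
\begin{gather*}
\omega(g)=\Om_{\La^-}(h,b)=C(h)\,\Om_{\La^-}(h,h^{-1}b)
\end{gather*}
if $h$ is invertible, and $\omega(g)=0$ otherwise. Left multiplication by $l=\left(\begin{smallmatrix}h_0&0\\ *&*\end{smallmatrix}\right)\in G$ replaces $h$ by $h_0h$ and does not change $h^{-1}b$. So $l\mapsto\omega(lg)$ is a combination of matrix coefficients of the representation $(\pi_{\La^-}\otimes C)\boxtimes1$ of this parabolic subgroup. By Frobenius reciprocity, $\omega$ can have a nonzero component in $\cC(\rho)$ only if $\rho$ occurs in the induced representation. Such a $\rho$ has the same support as $\pi_\La$.

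The function $\Theta'(g)=\sum_{u\in N}\omega(ugu^{-1})$ has the same property. It also satisfies $\Theta'(pgp^{-1})=C(p)\Theta'(g)$ for $p\in H$, and so does each of its components. The component in $\cC(\rho)$ thus corresponds to an element of $\Hom_H(\rho,\rho\otimes C)$. By Proposition~\ref{mult}, $\Theta'$ is a multiple of $\Theta=\hOm_\La(\,\cdot\,,\eta)$.

To find the multiple, take $u_0\in U$ with all superdiagonal entries equal to $1$. Its conjugates under $N$ have the same superdiagonal, so each has $\Delta(h,b)=(-1)^{\binom{n-1}2}$. Hence $\Theta'(u_0)=q^{n-1}C(-1)^{\binom{n-1}2}$, and \eqref{unip} yields
\begin{gather*}
\Theta=C(-1)^{\binom{n-1}2}\,\tau(C^n)\tau(C)^{-n}\,\Theta' .
\end{gather*}

The conjugates of $g_F$ under $N$ are the matrices of multiplication by $x$ in the bases $1,x,\dots,x^{n-2},K$, where $K$ runs over the monic polynomials of degree $n-1$. For such a matrix $h=g_K$, and its last column represents $xK-F$, so $b=-F\bmod K$. Removing the sign of $b$ produces the factor $C(-1)^{n-1}$, which completes the proof.
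\end{proof}

\begin{Remark}\label{rem2}
For $n=2$ and $\La=(L,1)$ with $L\ne1$ and $LC^2\neq 1$, Theorem~\ref{branch} is a finite form of the integral for the Gegenbauer polynomials:
\begin{gather*}
W_\La(F)=\frac{\tau(C^2)}{\tau(C)^2}\sum_{y\in k}L(y)\,C(-F(y)).
\end{gather*}
In particular,
\begin{gather*}
W_\La\big((x-a)^2\big)=C(-1)\frac{\tau(C^2)^2\,\tau(L)}{\tau(C)^2\,\tau(LC^2)}\,LC^2(a)\ne0 .
\end{gather*}
These terms contribute a nonzero multiple of a Jacobi sum to \eqref{intro}. So the polynomials with a multiple root cannot be left out.
\end{Remark}

\subsection{A summation with two Jack functions}

For $n$-tuples $\La$ and $\La'$ of characters define
\begin{gather*}
W_{\La,\La'}(F)=\frac{C(-1)^m}{|G|}\sum_{g\in G,\ F_g=F}\ \sum_\xi
\hOm_\La(g,\xi)\,\Om_{\La'}\big(g^\tp,(1-g^\tp)\xi^\tp\big).
\end{gather*}
If $F$ is squarefree, the second factor of the summand is $C\big((-1)^mF(1)\delta(g,\xi)\big)P_{\La'}(F)$, by \eqref{norm}. At the $|G|$ pairs with $\delta(g,\xi)\ne0$, the first factor is $\overline C(\delta(g,\xi))W_\La(F)$. Hence
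\begin{gather*}
W_{\La,\La'}(F)=C(F(1))\,C\phi(D_F)\,P_\La(F)P_{\La'}(F)\qquad\text{if}\quad D_F\ne0,
\end{gather*}
and the following theorem is the analogue of \eqref{hk}.

\begin{Theorem}[A Hua--Kadell summation]\label{huakadell}
Suppose that the characters $A_{ij}=A\La_i\La'_jC^{2n-i-j}$ $(1\le i,j\le n)$ are nontrivial. Then
\begin{gather*}
\sum_{F\in\cM_n}A(\Nm F)\,W_{\La,\La'}(F)
=\prod_{i=1}^n\frac{\tau(C^i)^2}{\tau(C)}
\prod_{i,j=1}^n\frac{\tau(A_{ij})\,\overline{\tau(A_{ij}C)}}{q}.
\end{gather*}
\end{Theorem}

\begin{proof}
After twisting $\Om_\La$ we may assume that $A=1$. Put $\pi=\pi_\La$ and $\sigma=\pi_{\La'}^\vee$. The hypothesis says that these generic representations have disjoint supports. By Fourier inversion the left-hand side is
\begin{gather}\label{hk1}
S=\frac{\tau(C)^n}{q^n|G|}\sum_{\xi,v\ne0}\psi(-\xi v)\,Y(\xi,v),\qquad
Y(\xi,v)=\sum_{g\in G}\psi(\xi gv)\,\hOm_\La(g,\xi)\,\hOm_{\La'}(g^\tp,v^\tp).
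\end{gather}

Write $\hOm_\La(g,\xi)=\tr(\Phi(\xi)\pi(g))$ and $\hOm_{\La'}(g^\tp,v^\tp)=\tr(\Psi(v)\sigma(g)^{-1})$. By \eqref{eqxi},
\begin{gather*}
\Psi(hv)=\overline C(h)\,\sigma(h)\Psi(v)\sigma(h)^{-1}.
\end{gather*}
Thus $\Psi(e)$ acts on $\bw_\sigma$ by the scalar $q^{-m}\sum_{u\in U}\overline{\psi(u)}\,\hOm_{\La'}\big((u^\tp)^{-1},e^\tp\big)$. Conjugation by $J$, as in \eqref{iota}, identifies this scalar with the constant $\kappa$ of $\Om_{\La'}$. Both kernels have $\kappa=C(-1)^mZ_n$. Consequently, for $h\in G$,
\begin{gather}\label{hk2}
\Phi(\eta h^{-1})\pi(h)\bw_\pi=\kappa\,C(h)\pi(h)\bw_\pi,\qquad
\Psi(he)\sigma(h)\bw_\sigma=\kappa\,\overline C(h)\sigma(h)\bw_\sigma .
\end{gather}

Let $V$ be the space of linear maps from the space of $\sigma$ to that of $\pi$. Give it the inner product $\langle R,R'\rangle=\tr(R'^*R)$ and the action $\rho(g)R=\pi(g)R\sigma(g)^{-1}$. The map $R_0=\langle\,\cdot\,,\bw_\sigma\rangle\bw_\pi$ is fixed by $U$. Put
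\begin{gather*}
T(\xi)=\sum_{h\in G/U,\ \eta h^{-1}=\xi}\rho(h)R_0,\qquad
T'(v)=\sum_{h\in G/U,\ he=v}\rho(h)R_0 .
\end{gather*}
Proposition~\ref{gelfand} gives $\langle T(\eta),R_0\rangle=\langle T'(e),R_0\rangle=1$. By Proposition~\ref{mult}, $T(\eta)$ spans the $H$-invariants of $V$, and $T'(e)$ spans the $H'$-invariants.

Consider $M(\xi,v)=\sum_g\psi(\xi gv)\rho(g)$. The operator $M(\eta,e)$ is invariant under $H$ on the left and under $H'$ on the right. It is therefore a multiple of $R\mapsto\langle R,T'(e)\rangle T(\eta)$. Pairing with $R_0$ on both sides shows that the multiple is
\begin{gather}\label{gamma}
\gamma(\pi,\sigma)=\sum_{g\in G}\psi(g_{n1})\,\mathcal B_\pi(g)\overline{\mathcal B_\sigma(g)} .
\end{gather}
Since $M(\eta h^{-1},h'e)=\rho(h)M(\eta,e)\rho(h')^{-1}$, we get $M(\xi,v)R=\gamma(\pi,\sigma)\langle R,T'(v)\rangle T(\xi)$ for all nonzero $\xi$ and $v$.

Now $Y(\xi,v)$ is the trace on $V$ of $R\mapsto\Phi(\xi)\big(M(\xi,v)R\big)\Psi(v)$. Hence, by \eqref{hk2},
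\begin{align*}
Y(\xi,v)&=\gamma(\pi,\sigma)\tr\big(\Psi(v)T'(v)^*\,\Phi(\xi)T(\xi)\big)\\
&=\kappa^2\gamma(\pi,\sigma)\sum_{h,h'}C(h)\overline C(h')\,\langle\rho(h)R_0,\rho(h')R_0\rangle,
\end{align*}
where $h,h'\in G/U$ satisfy $\eta h^{-1}=\xi$ and $h'e=v$. Insert this into \eqref{hk1} and put $g=h^{-1}h'$, so that $\xi v=g_{n1}$. The result is
\begin{gather*}
S=\frac{\tau(C)^nZ_n^2}{q^{n+2m}}\,\gamma(\pi,\sigma)\,\overline{\gamma(\pi\otimes C,\sigma)} .
\end{gather*}
Here $n+2m=n^2$, and Proposition~\ref{rs} evaluates the last two factors. Their signs cancel, because $C(-1)^{n(n-1)}=1$.
\end{proof}

\appendix
\section{A sum of products of Bessel functions}

The sum \eqref{gamma} is, up to normalization, a Shahidi gamma factor. The following evaluation is a case of the multiplicativity theorem of Soudry and Zelingher~\cite{SZ}. We repeat the argument in order to fix the sign.

\begin{Proposition}[Soudry--Zelingher]\label{rs}
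Let $\alpha$ and $\beta$ be $n$-tuples of characters, and put $\varepsilon=\prod_i\alpha_i(-1)$. Then
\begin{gather*}
\gamma\big(\pi(\alpha),\pi(\beta)\big)=\varepsilon^{n-1}\prod_{i,j=1}^n\tau(\alpha_i\overline\beta_j).
\end{gather*}
\end{Proposition}

\begin{proof}
A tuple $\chi$ of characters, of any length, defines a character of the upper triangular group of that size. Let $I(\chi)$ be the space of functions with $f(bg)=\chi(b)f(g)$ for upper triangular $b$, acted on by right translation. Let $w_0$ be the antidiagonal permutation matrix. The Whittaker vectors of $I(\chi)$ are the multiples of the function $f_\chi$ which is supported on the big Bruhat cell and satisfies $f_\chi(bw_0u)=\chi(b)\psi(u)$. In size $n$, projecting a translate of $f_\chi$ onto this line gives
\begin{gather}\label{bessel}
\mathcal B_{\pi(\chi)}(g)=q^{-m}\sum_{u\in U}\overline{\psi(u)}\,f_\chi(w_0ug).
\end{gather}

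For a permutation matrix $w$ put $(T_wf)(g)=\sum_uf(wug)$, summed over those $u\in U$ for which $wuw^{-1}$ is lower triangular. This intertwining operator factors along any reduced expression of $w$. For the transposition $s=(i,i+1)$, the identity
\begin{gather*}
\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}
=\begin{pmatrix}-a&1\\0&a^{-1}\end{pmatrix}
\begin{pmatrix}0&1\\1&0\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\end{gather*}
shows that $T_sf_\chi=\chi_i(-1)\tau(\chi_i\overline\chi_{i+1})f_{s\chi}$.

Now take $\chi=(\alpha,\beta)$ and $w=\left(\begin{smallmatrix}0&1_n\\1_n&0\end{smallmatrix}\right)\in G_{2n}$. Each $\alpha_i$ passes each $\beta_j$ exactly once. So the value of $T_wf_\chi$ at the antidiagonal permutation matrix of size $2n$ is $\varepsilon^n\prod_{i,j}\tau(\alpha_i\overline\beta_j)$.

By definition, the same value is the sum of $f_\chi\left(\begin{smallmatrix}w_0&0\\y&w_0\end{smallmatrix}\right)$ over all $n\times n$ matrices $y$. Only invertible $y=w_0g^{-1}$ contribute, and
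\begin{gather*}
\begin{pmatrix}w_0&0\\w_0g^{-1}&w_0\end{pmatrix}
=\begin{pmatrix}-w_0g&w_0\\0&w_0g^{-1}\end{pmatrix}
w\begin{pmatrix}1_n&g\\0&1_n\end{pmatrix}.
\end{gather*}
The sum is therefore $\varepsilon\sum_{g\in G}f_\alpha(w_0g)f_\beta(w_0g^{-1})\psi(g_{n1})$. Average it over $g\mapsto ug$, and then over $g\mapsto gu^{-1}$, with $u\in U$. By \eqref{bessel} it becomes $\varepsilon\,\gamma(\pi(\alpha),\pi(\beta))$.
\end{proof}

\end{document}
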